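\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bt}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathsf M}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Periodicity and spectral sets of infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
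We study infinite unions of intervals $\Omega\subset\br$ which carry a unitary group of local translations, that is, which are spectral in the sense of Pedersen. Every spectrum of a bounded subset of $\br$ is periodic. We show that for sets of infinite measure the fate of this theorem depends on the density.

Suppose that $\Omega$ has positive upper density and has $O(\exp R^\alpha)$ components in $[-R,R]$, for some $\alpha<1$. We prove that $\Omega$ is spectral if and only if $\Omega=\Omega_0+a\bz$, where $\Omega_0\subset(0,a)$ has a spectrum contained in $\frac1a\bz$. All of its pair measures are then periodic, and we classify them by spectral pairs in finite cyclic groups. No periodicity or rationality is assumed.

At density zero periodicity fails. We construct a spectral union of uniformly separated intervals which has no periodic pair measure, and whose density tends to zero as slowly as we wish along a sequence of scales.
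\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the structure of spectral subsets of the line which have infinite measure. Such sets belong to Segal's question on self-adjoint extensions of $\frac1{2\pi i}\frac d{dx}$ just as bounded sets do, and the first example is $\br$ itself. In this setting an orthogonal basis of exponentials is replaced by a Plancherel identity.

\medskip
{\bf Definitions.} We write $e_\lambda(x)=e^{2\pi i\lambda x}$ and $\hat f(\lambda)=\int f\,\cj{e_\lambda}\,dx$. The Lebesgue measure of a set $E$ is $|E|$, and its indicator function is $\chi_E$. Periodicity of sets is understood up to measure zero.

\begin{definition}[\cite{Ped87}]
Let $\Omega\subset\br$ be measurable with $|\Omega|>0$, and let $\mu$ be a positive Radon measure on $\br$. Suppose that the map $f\mapsto\hat f$, defined on $L^1(\Omega)\cap L^2(\Omega)$, extends to a unitary operator $\F:L^2(\Omega)\to L^2(\mu)$. Then $\Omega$ is called {\it spectral}, and $\mu$ is a {\it pair measure} for $\Omega$.

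A strongly continuous unitary group $U(t)$ on $L^2(\Omega)$ is a {\it group of local translations} \cite{DJ15} if $(U(t)f)(x)=f(x+t)$ a.e.\ on $\Omega\cap(\Omega-t)$, for every $f$ and $t$.
\end{definition}

When $|\Omega|<\infty$, the pair measures are the measures $|\Omega|^{-1}\sum_{\lambda\in\Lambda}\delta_\lambda$ for which $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$, see \cite{Ped87}. Such a set $\Lambda$ is a {\it spectrum}. An open set is spectral exactly when it has a group of local translations. Dutkay and Jorgensen \cite{DJ15} proved this for finite unions of intervals, and Chakraborty and Dutkay \cite{CDa} proved it in general.

\medskip
{\bf Motivation.} The theory of bounded spectral sets in $\br$ rests on the periodicity of their spectra. This was proved by Bose and Madan \cite{BM11} for finite unions of intervals, and by Iosevich and Kolountzakis \cite{IK13} for bounded measurable sets. It gives the description of the groups of local translations in \cite{DJ15}. Combined with the rationality theorem of Fu and Song \cite{FS26}, it reduces Fuglede's conjecture \cite{Fug74} for bounded subsets of the line to finite cyclic groups.

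For infinite measure, the work closest to ours is that of Chakraborty and Dutkay \cite{CDb,CDc}. In dimension one, the main theorem of \cite{CDc} starts from a periodic set $\Omega_0+a\bz$ and a set $\Lambda\subset\frac1a\bz$. It says that normalized Lebesgue measure on $\Lambda+[0,\frac1a)$ is a pair measure if and only if $\Lambda$ is a spectrum for $\Omega_0$. The period and the form of the measure are hypotheses there. We ask whether such a structure is forced by the spectral property.

The proofs for bounded sets do not apply to this question. They use the fact that the differences of a spectrum lie in the discrete zero set of the entire function $\hat\chi_\Omega$. For infinite measure there is neither an entire function nor a discrete spectrum. Moreover, the set $\Omega$ itself has to be shown to be periodic.

\medskip
{\bf Main results and the structure of the paper.} In section 2 we show that every spectral set has a uniform density, and that its pair measures are of pure type (Theorem \ref{thtype}). They are atomic if $|\Omega|<\infty$, absolutely continuous if the density is positive, and singular continuous otherwise.

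Section 3 contains two tools on integer-valued functions whose Fourier transform vanishes on an open set of the Bohr topology.

Section 4 treats positive density. The main result, Theorem \ref{thmain}, concerns unions of intervals with $O(\exp R^\alpha)$ endpoints in $[-R,R]$, $\alpha<1$. It says that the spectral sets of positive density in this class are exactly the periodic sets constructed in \cite{CDc}, and that all their pair measures are periodic. Theorem \ref{thfib} lists these measures. The same periodicity holds, with no regularity assumption, for almost periodic sets (Corollary \ref{corap}).

In section 5 we show that the hypothesis of positive density cannot be dropped, or replaced by a prescribed rate of decay of the upper density. Theorem \ref{thex} gives a spectral union of separated intervals with no periodic pair measure.

We do not know whether the conclusion of periodicity in Theorem \ref{thmain} holds for every measurable spectral set of positive density. Our results do not decide Fuglede's conjecture for bounded sets.

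\section{General spectral subsets of $\br$}

In this section $\Omega$ is any measurable set. We first determine the type of a pair measure. For finite measures, a law of pure type in the same spirit was proved in \cite{HLL13}.

\begin{definition}
A set $E$ has {\it uniform density} $d$ if $|E\cap J|/|J|\to d$ as $|J|\to\infty$, uniformly over intervals $J$. We put
$$\Delta(E)=\{t\in\br:|E\cap(E+t)|>0\}.$$
For $F\in L^\infty(\br)$ we denote by $\spec F$ the support of the distribution $\hat F$.
\end{definition}

\begin{theorem}\label{thtype}
Let $\mu$ be a pair measure for $\Omega$. Then $\Omega$ has a uniform density $d$.
\begin{enumerate}
\item If $d>0$, then $\mu=d^{-1}\chi_S(\lambda)\,d\lambda$ for some measurable set $S$.
\item If $d=0$ and $|\Omega|=\infty$, then $\mu$ is singular and has no atoms.
\end{enumerate}
\end{theorem}

\begin{proof}
For a bounded Borel function $g$ of compact support put $u_g(x)=\int g(\lambda)e_\lambda(x)\,d\mu(\lambda)$. By Fubini's theorem, $\F^*g$ is the restriction of $u_g$ to $\Omega$. Applying the isometry $\F^*$ to $e_tg$ we get
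\begin{equation}\label{eqconst}
\int_\Omega|u_g(x+t)|^2\,dx=\|g\|^2_{L^2(\mu)},\quad(t\in\br).
\end{equation}
If $\lambda$ is an atom of $\mu$, the choice $g=\chi_{\{\lambda\}}$ gives $|\Omega|\,\mu(\{\lambda\})=1$, so $|\Omega|<\infty$.

Let $J$ be an interval. Integrating \eqref{eqconst} over $t\in[-R,R]-J$ gives
$$|\Omega\cap J|\int_{-R}^R|u_g|^2\le(|J|+2R)\,\|g\|^2_{L^2(\mu)}.$$
Suppose that $\Omega$ does not have uniform density zero. Letting $|J|\to\infty$ along suitable intervals, and then $R\to\infty$, we find that $u_g\in L^2(\br)$ for every $g$. Hence $\mu$ is absolutely continuous.

Conversely, suppose that $\mu$ has a non-zero absolutely continuous part $\varphi(\lambda)\,d\lambda$. Let $E$ be any bounded Borel set with $|E|>0$ which is null for the singular part of $\mu$, and on which $\varphi$ is positive and bounded. For $g=\chi_E$, the function $h=|u_g|^2$ has integral $\int_E\varphi^2<\infty$. Averaging \eqref{eqconst} over $t\in-J$ gives
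$$\int h(x)\frac{|\Omega\cap(J+x)|}{|J|}\,dx=\int_E\varphi.$$
The numbers $|\Omega\cap(J+x)|$ and $|\Omega\cap J|$ differ by at most $\min(|x|,|J|)$. So $\Omega$ has the uniform density $d=\int_E\varphi/\int_E\varphi^2>0$. As $E$ was arbitrary, $\varphi=1/d$ a.e.\ on $\{\varphi>0\}$. All the assertions follow.
\end{proof}

\begin{definition}
Two sets $\Omega,S$ of positive measure are {\it dual, with constant $d>0$,} if
\begin{equation}\label{eqdual}
\int_S|\hat f|^2=d\,\|f\|_2^2\quad(f\in L^2(\Omega)),\qquad
\int_\Omega|\hat g|^2=d\,\|g\|_2^2\quad(g\in L^2(S)).
\end{equation}
\end{definition}

These identities say that $f\mapsto d^{-1/2}\hat f|_S$ and its adjoint are isometric (replace $g$ by $\cj g$). So they hold exactly when $d^{-1}\chi_S\,d\lambda$ is a pair measure for $\Omega$. They are symmetric in $\Omega$ and $S$, which is an instance of the symmetry of spectral pairs in \cite{JP99}. By Theorem \ref{thtype}, both sets have uniform density $d$. If $d=1$, then $\Omega=S=\br$ up to measure zero, because the Fourier transform of a non-zero compactly supported function is non-zero a.e.

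\begin{proposition}\label{prgap}
If $\Omega$ and $S$ are dual with constant $d$, then $\spec(\chi_\Omega-d)$ is disjoint from $\Delta(S)$, and $\spec(\chi_S-d)$ is disjoint from $\Delta(\Omega)$.
\end{proposition}

\begin{proof}
Let $S_0$ be a bounded measurable subset of $S$, and let $k=|\hat\chi_{S_0}|^2$. This is an even integrable function. Applying \eqref{eqdual} to $g=e_t\chi_{S_0}$, for all $t$, gives $(\chi_\Omega-d)*k=0$. By Wiener's theorem \cite[Theorem 9.3]{Rud91}, the function $\hat k(\xi)=|S_0\cap(S_0+\xi)|$ vanishes on $\spec(\chi_\Omega-d)$. Now let $S_0$ increase to $S$. The second assertion follows by symmetry.
\end{proof}

\section{Integer-valued functions with spectral gaps}

By a theorem of Szeg\H o and Helson \cite{Hel55}, a finitely valued sequence on $\bz$ whose spectrum omits an arc is periodic. We need a substitute on $\br$. Our proof first produces an annihilating polynomial with integer coefficients from Minkowski's theorem, in the manner of Fekete \cite{Fek23}. It then uses the dilation argument of Kari and Szabados \cite{KS20}, which goes back to Tijdeman \cite{Tij95}.

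\begin{definition}
The {\it Bohr topology} is the weakest topology on $\br$ in which all the functions $e_t$ are continuous. We say that $F\in L^\infty(\br)$ has a {\it Bohr gap} if $\spec F$ is disjoint from some non-empty Bohr open set.

Equivalently, there is a vector $\gamma\in\br^r$ with rationally independent coordinates such that $\spec F$ has non-dense image under the map
$$\pi_\gamma:\br\to\bt^r,\qquad\pi_\gamma(\xi)=(e_{\gamma_1}(\xi),\dots,e_{\gamma_r}(\xi)).$$
Indeed, one takes for $\gamma$ a basis of the group generated by the finitely many $t$ which define a basic open set. Conversely, $\pi_\gamma(\br)$ is dense in $\bt^r$.
\end{definition}

Points are closed and not open in the Bohr topology. So adding a constant to $F$ does not affect the existence of a Bohr gap.

\begin{theorem}\label{thsz}
Let $F\in L^\infty(\br)$ be integer-valued. Suppose that $\pi_\gamma(\spec F)$ is not dense in $\bt^r$, with $\gamma$ as above. Then $\spec F$ is contained in a finite union of lattices $\frac1s\bz$, where $s\in(\gamma_1\bz+\dots+\gamma_r\bz)\setminus\{0\}$.
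\end{theorem}

\begin{proof}
For a function $P(z)=\sum_{n\in\bz^r}P_nz^n$ on $\bt^r$ with $\|P\|_A:=\sum|P_n|<\infty$, put
$$(P\cdot F)(x)=\sum_nP_nF(x+n\cdot\gamma).$$
This is an action of the algebra of such functions, and $\|P\cdot F\|_\infty\le\|P\|_A\|F\|_\infty$. For smooth $P$, the Fourier transform of $P\cdot F$ is $(P\circ\pi_\gamma)\hat F$. Fix $M\ge\max(1,\|F\|_\infty)$.

{\it Step 1. Polynomials which almost annihilate $F$.} Let $K$ be the closure of $\pi_\gamma(\spec F)$, and let $K_1\ne\bt^r$ be a compact neighborhood of $K$. Choose a real trigonometric polynomial $v$ with mean zero and $v\le-1$ on $K_1$. Write $v=v_++\cj{v_+}$, where all exponents $n$ of $v_+$ satisfy $n\cdot\gamma>0$. For small $\epsilon>0$, the polynomial $h=1+\epsilon v_+$ satisfies
$$|h|^2=1+\epsilon v+\epsilon^2|v_+|^2\le\rho^2\quad\mbox{on }K_1,$$
with $0<\rho<1$.

Let $\psi$ be smooth, supported in $K_1$, and equal to $1$ near $K$. Then $h^m\cdot F=(\psi h^m)\cdot F$, and
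$$\|\psi h^m\|_A\le C\|\psi h^m\|_{C^r}\le C'm^r\rho^m.$$
Let $H_m$ be obtained from $h^m$ by taking the real part of each coefficient, and fix $\theta\in(\rho,1)$. Since $F$ is real, $\|H_m\cdot F\|_\infty\le\theta^m$ for large $m$. The constant term of $H_m$ is $1$. Its other exponents satisfy $n\cdot\gamma>0$ and $|n|_\infty\le Dm$, for a fixed $D\in\bn$.

{\it Step 2. An annihilator with integer coefficients.} Let $B$ and $B_0$ be the sets of $n\in\bz^r$ with $|n|_\infty\le2Dm$ and $|n|_\infty\le Dm$, respectively. Then $\#B_0\ge2^{-r}\#B$. Put
$$b_n=z^nH_m,\quad A_n=\frac{\theta^{-m}}{2M\#B}\quad(n\in B_0),\qquad
b_n=z^n,\quad A_n=\frac1{2M\#B}\quad(n\in B\setminus B_0).$$
If $B$ is ordered by the value of $n\cdot\gamma$, the matrix of the $b_n$ in the basis $(z^n)_{n\in B}$ is triangular with ones on the diagonal. So the parallelepiped $\{\sum x_nb_n:|x_n|\le A_n\}\subset\br^B$ has volume $2^{\#B}\prod A_n$. For large $m$,
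$$\prod_{n\in B}A_n\ge\left(\frac{\theta^{-m2^{-r}}}{2M(4Dm+1)^r}\right)^{\#B}>1.$$
By Minkowski's theorem, the parallelepiped contains a non-zero polynomial $\tau$ with integer coefficients. The function $\tau\cdot F$ is integer-valued and bounded by $\frac12$. Therefore $\tau\cdot F=0$.

{\it Step 3. Dilation.} Put $\tau^{(k)}(z)=\sum\tau_nz^{kn}$, and fix an integer $L\ge M\|\tau\|_A$. Suppose that $\tau^{(k)}\cdot F=0$ and that $p>L$ is prime. Since $\tau^{(kp)}\equiv(\tau^{(k)})^p$ modulo $p$, the values of $\tau^{(kp)}\cdot F$ are divisible by $p$. They are also bounded by $L$, so they vanish. By induction on the number of prime factors, $\tau^{(1+jL!)}\cdot F=0$ for all $j\ge0$.

Hence each $\xi\in\spec F$ satisfies
$$\sum_n\tau_ne_{n\cdot\gamma}(\xi)\,\bigl(e_{L!\,n\cdot\gamma}(\xi)\bigr)^j=0,\quad(j\ge0).$$
By Vandermonde's determinant, two of the numbers $e_{L!\,n\cdot\gamma}(\xi)$ with $\tau_n\ne0$ coincide. Thus $\xi\in\frac1s\bz$ for one of the finitely many numbers $s=L!\,(n-n')\cdot\gamma$, $n\ne n'$.
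\end{proof}

An indicator function with spectrum in finitely many lattices need not be periodic. An example is $\{x\}+\{\alpha x\}-\{(1+\alpha)x\}$, where $\alpha$ is irrational and braces denote the fractional part. The next theorem isolates a property of such examples which spectral sets cannot have. The device of reducing the periodic components modulo $1$ comes from work on tilings of $\bz^2$ \cite{Bha20,GT21}.

We will use the following fact. If $F\in L^\infty(\br)$ has locally finite spectrum, then $\hat F=\sum c_\xi\delta_\xi$. Indeed, convolution with a Schwartz function isolates any one point $\xi$ of the spectrum. The result is a bounded function of the form (polynomial)$\,\cdot\,e_\xi$, so the polynomial is constant. In particular, $F$ has period $s$ if $\spec F\subset\frac1s\bz$.

\begin{theorem}\label{thbool}
Let $E\subset\br$ be measurable, and suppose that $\chi_E$ has a Bohr gap. Then $E$ is periodic or $\Delta(E)=\br$.
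\end{theorem}

\begin{proof}
Put $F=\chi_E$. By Theorem \ref{thsz}, $\hat F=\sum c_\xi\delta_\xi$ is supported on finitely many lattices $\theta_j\bz$. We can take the $\theta_j$ pairwise incommensurable. Let $\varphi_j$ be a weak-$*$ limit point of the averages $\frac1n\sum_{k<n}F(\cdot+k/\theta_j)$. Then $0\le\varphi_j\le1$ and $\hat\varphi_j=\sum_{\xi\in\theta_j\bz}c_\xi\delta_\xi$. So $\varphi_j$ has period $1/\theta_j$ and mean $d:=c_0$. After discarding the constant $\varphi_j$, we have
\begin{equation}\label{eqdec}
F-d=\sum_{j=1}^m(\varphi_j-d).
\end{equation}
If $m\le1$, then $E$ is periodic. Assume that $m\ge2$.

Write $\M[f]=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rf$. Bounded functions with mean zero and incommensurable periods are orthogonal with respect to $\M$. Therefore
\begin{equation}\label{eqvar}
d(1-d)=\sum_{j=1}^m\M[(\varphi_j-d)^2],
\end{equation}
and every term on the right is positive.

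Let $u_j=e^{2\pi i\varphi_j}$ and $\partial_hu=u(\cdot+h)\cj u$. By \eqref{eqdec}, the product of the $u_j$ is constant. Hence
$$\Bigl(\prod_{l\ne j}\partial_{h_l}\Bigr)u_j=1\quad\mbox{whenever }h_l\in\theta_l^{-1}\bz\mbox{ for all }l\neq j.$$
Each of these groups is dense in the circle $\br/\theta_j^{-1}\bz$. By continuity of translation in $L^2$ of that circle, the identity holds for all real $h_l$.

A unimodular function $u$ on a circle which is sent to $1$ by every product of $n$ operators $\partial_h$ is a constant multiple of a character. This is clear for $n=1$. For $n>1$, induction shows that each $\partial_hu$ is a multiple of a character. This character is trivial, since $h\mapsto\partial_hu$ is continuous in $L^2$ and $\partial_0u=1$. So $u$ is an eigenfunction of all translations, as claimed.

Thus $u_j$ is a constant multiple of $e_{k_j\theta_j}$ with $k_j\in\bz$. If $k_j=0$, then $\varphi_j$ is non-constant, has values in $[0,1]$, and is constant modulo $1$. Its values are then $0$ and $1$, so $\M[(\varphi_j-d)^2]=d(1-d)$. This contradicts \eqref{eqvar}. Hence $k_j\ne0$, the values of $\varphi_j$ are uniformly distributed in $[0,1]$, and $d=\frac12$.

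Suppose now that $t\notin\Delta(E)$. Then $t\ne0$, and $(F+F(\cdot+t)-1)^2=1-F-F(\cdot+t)$ has mean zero. By \eqref{eqdec} and orthogonality, $\varphi_j+\varphi_j(\cdot+t)=1$ for each $j$. So the non-constant functions $\varphi_1$ and $\varphi_2$ both have period $2t$. Then $t$ is commensurable with both $1/\theta_1$ and $1/\theta_2$, which is impossible.
\end{proof}

\section{Spectral sets of positive density}

Proposition \ref{prgap} provides many gaps in $\spec\chi_\Omega$, but says nothing about their arithmetic. For a union of intervals, the boundary supplies what is missing. The derivative of $\chi_\Omega$ is an atomic measure, so its smoothed Fourier transform is almost periodic. This turns the gaps into a Bohr gap.

\begin{definition}
An open set $\Omega\subset\br$ is a {\it moderate union of intervals} if there are $C>0$ and $\alpha\in(0,1)$ such that $\partial\Omega\cap[-R,R]$ has at most $C\exp(R^\alpha)$ points, for every $R>0$.
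\end{definition}

For example, this holds if the lengths of the components, or the distances between them, are bounded below.

\begin{proposition}\label{prbohr}
Let $\Omega$ and $S$ be dual. If $\Omega$ is a moderate union of intervals, then $\chi_\Omega$ has a Bohr gap.
\end{proposition}

\begin{proof}
Let $d$ be the constant of the pair and $F=\chi_\Omega-d$. Fix a bounded set $S_0\subset S$ with $|S_0|>0$. The function $c(\xi)=|S\cap(S_0+\xi)|$ is uniformly continuous. Since $S$ has uniform density $d$, the average of $c$ over every sufficiently long interval is at least $d|S_0|/2$. Also $\{c>0\}\subset\Delta(S)$. By Proposition \ref{prgap}, there are $\epsilon>0$ and a relatively dense set $X$ whose points are at distance at least $2\epsilon$ from $\spec F$.

Put $W=X+(-\epsilon,\epsilon)$. Finitely many translates of $W$ cover $\br$. The Bohr topology is translation invariant, and in any topological space a finite union of nowhere dense sets is nowhere dense. So the Bohr closure of $W$ contains a non-empty Bohr open set $O$.

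The distributional derivative $\sigma=F'$ is a sum of masses $0$ or $\pm1$ at the points of $\partial\Omega$. Fix $\beta\in(\alpha,1)$. For $\eta>0$ put
$$\varphi_\eta(x)=\prod_{k\ge1}\frac{\sin2\pi a_kx}{2\pi a_kx},\qquad a_k=\eta k^{-1/\beta}.$$
Every factor is at most $1$ in modulus, and the first $\lfloor(\eta|x|)^\beta\rfloor$ factors are at most $\frac1{2\pi}$. Hence $\sum_{x\in\partial\Omega}|\varphi_\eta(x)|<\infty$. Moreover, $\hat\varphi_\eta$ is a smooth probability density supported in $[-\sum a_k,\sum a_k]$.

Thus $\varphi_\eta\sigma$ is a finite atomic measure. Its Fourier transform $\hat\sigma*\hat\varphi_\eta$ is a uniformly convergent series of exponentials, so it is continuous in the Bohr topology. If $\eta$ is so small that $\sum a_k<\epsilon$, this function vanishes on $W$, and therefore on $O$. The set $O$ does not depend on $\eta$, and it is open in the usual topology. Letting $\eta\to0$, we find that $\hat\sigma=2\pi i\xi\hat F$ vanishes on $O$. Hence $\spec\chi_\Omega$ is disjoint from $O\setminus\{0\}$.
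\end{proof}

\begin{theorem}\label{thper}
Let $\Omega$ and $S$ be dual measurable sets, and suppose that $\chi_\Omega$ or $\chi_S$ has a Bohr gap. Then $\Omega$ has a period $a>0$ and $S$ has a period $b>0$, with $ab\in\bn$.
\end{theorem}

\begin{proof}
We may assume that $d<1$ and, by symmetry, that $\chi_\Omega$ has a Bohr gap. The function $\chi_S-d$ is not zero, so its spectrum is not empty. By Proposition \ref{prgap}, $\Delta(\Omega)\ne\br$. By Theorem \ref{thbool}, $\Omega$ has a period $a>0$.

Now $\Delta(\Omega)$ contains $a\bz+(-\epsilon,\epsilon)$ for some $\epsilon\in(0,a)$. By Proposition \ref{prgap} again, $\spec\chi_S$ is disjoint from $a\bz+(0,\epsilon)$. Theorem \ref{thsz}, with $r=1$ and $\gamma=1/a$, gives $\spec\chi_S\subset\frac aN\bz$ for some $N\in\bn$. So $S$ has period $b=N/a$.
\end{proof}

\begin{corollary}\label{corap}
Let $\Omega$ be a measurable spectral set of positive density. Suppose that $\Omega$ has a subset $E$ of positive density such that $\chi_E$ is almost periodic in the sense of Besicovitch. Then $\Omega$ is periodic, and so is each of its pair measures.
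\end{corollary}

\begin{proof}
By Theorem \ref{thtype}, a pair measure is given by a set $S$ dual to $\Omega$. The function $t\mapsto\M[\chi_E\,\chi_E(\cdot+t)]$ is Bohr continuous and positive at $0$. So $\Delta(\Omega)$ contains a non-empty Bohr open set. By Proposition \ref{prgap}, $\chi_S$ has a Bohr gap, and Theorem \ref{thper} applies.
\end{proof}

Next we describe the periodic dual pairs. We use the decomposition into fibers from \cite[Section 2]{DJ15}, applied now to both variables. Recall that $A,B\subset\bz_N$ form a {\it spectral pair} if the matrix $(e^{-2\pi ijk/N})_{k\in B,j\in A}$ is a multiple of a unitary matrix.

\begin{theorem}\label{thfib}
Let $\Omega$ and $S$ have positive measure and periods $a,b>0$, with $ab=N\in\bn$. For $x\in[0,\frac1b)$ and $\xi\in[0,\frac1a)$ put
$$\Omega_x=\Bigl\{j\in\bz_N:x+\frac jb\in\Omega\Bigr\},\qquad S_\xi=\Bigl\{k\in\bz_N:\xi+\frac ka\in S\Bigr\}.$$
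Then $\Omega$ and $S$ are dual with constant $d$ if and only if, for a.e.\ $(x,\xi)$, the sets $\Omega_x$ and $S_\xi$ have $dN$ elements and form a spectral pair in $\bz_N$.
\end{theorem}

\begin{proof}
Define the Zak transform $Zf=(Z_jf)_{j\in\bz_N}$ by
$$Z_jf(x,\xi)=\sum_{y\in x+\frac jb+a\bz}f(y)e^{-2\pi i\xi y}.$$
The operator $\sqrt a\,Z$ is unitary from $L^2(\br)$ onto $L^2([0,\frac1b)\times[0,\frac1a),\bc^N)$. It maps $L^2(\Omega)$ onto the functions whose value at $(x,\xi)$ is supported on $\Omega_x$. For $0\le k<N$ and $l\in\bz$,
$$\hat f\Bigl(\xi+\frac ka+lb\Bigr)=\int_0^{1/b}e^{-2\pi i(\frac ka+lb)x}\sum_{j\in\bz_N}e^{-2\pi ijk/N}Z_jf(x,\xi)\,dx.$$
Let $H=H(x,\xi)$ be the matrix $(e^{-2\pi ijk/N})_{k\in S_\xi,j\in\Omega_x}$. Parseval's identity in $l$ gives, for $f\in L^2(\Omega)$,
$$\int_S|\hat f|^2=\frac1b\iint\|H\,Zf\|^2\,dx\,d\xi,\qquad\|f\|_2^2=a\iint\|Zf\|^2\,dx\,d\xi.$$
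So the first identity in \eqref{eqdual} is equivalent to $H^*H=dN\,I$ a.e. Exchanging $\Omega$ and $S$ transposes $H$. Hence the second identity is equivalent to $HH^*=dN\,I$ a.e.
\end{proof}

\begin{theorem}\label{thmain}
Let $\Omega$ be a moderate union of intervals with $\limsup_{R\to\infty}|\Omega\cap[-R,R]|/R>0$. The following statements are equivalent.
\begin{enumerate}
\item $\Omega$ has a unitary group of local translations.
\item $\Omega$ is spectral.
\item Up to measure zero, $\Omega=\Omega_0+a\bz$, where $\Omega_0\subset(0,a)$ is a finite union of intervals which has a spectrum contained in $\frac1a\bz$.
\end{enumerate}
In this case the density $d$ of $\Omega$ is rational, and the pair measures of $\Omega$ are exactly the periodic measures $d^{-1}\chi_S\,d\lambda$ with $S$ as in Theorem \ref{thfib}. Also, the translates of $\Omega$ by some finite arithmetic progression cover almost every point of $\br$ the same number of times.
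\end{theorem}

\begin{proof}
The equivalence of (1) and (2) holds for all open sets \cite{CDa}.

Assume (2), and let $\mu$ be any pair measure. By Theorem \ref{thtype}, $\mu=d^{-1}\chi_S\,d\lambda$ with $S$ dual to $\Omega$. By Proposition \ref{prbohr} and Theorem \ref{thper}, the two sets have periods $a,b$ with $ab=N\in\bn$. Theorem \ref{thfib} now gives the description of $\mu$. It also shows that $dN$ is an integer, and that the sets $\Omega-j/b$, $0\le j<N$, cover almost every point $dN$ times.

Put $\Omega_0=\Omega\cap(0,a)$. Choose $\xi$ such that $(\Omega_x,S_\xi)$ is a spectral pair for a.e.\ $x$. Identify $f\in L^2(\Omega_0)$ with the vector function $(f(x+j/b))_{j\in\Omega_x}$ on $[0,\frac1b)$, where $0\le j<N$. For $k\in S_\xi$ and $l\in\bz$, the exponential $e_{k/a+lb}$ becomes
$$e_{k/a}(x)\,e_{lb}(x)\,(e^{2\pi ijk/N})_{j\in\Omega_x}.$$
The vectors on the right, for $k\in S_\xi$, form an orthogonal basis of $\bc^{\Omega_x}$ and have constant norm. The $e_{lb}$ form an orthogonal basis of $L^2[0,\frac1b)$. So $\frac1a(S_\xi+N\bz)$ is a spectrum for $\Omega_0$. This proves (3).

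The implication from (3) to (2) is in \cite{CDc}; here is the short argument. Let $\Lambda\subset\frac1a\bz$ be a spectrum for $\Omega_0$. The map
$$f\mapsto\sum_{n\in\bz}f(y+na)e^{-2\pi i\xi(y+na)}$$
is a multiple of a unitary from $L^2(\Omega)$ onto $L^2(\Omega_0\times[0,\frac1a))$. The inner product of this function with $e_\lambda$, $\lambda\in\Lambda$, in the variable $y$ is $\hat f(\xi+\lambda)$. Hence $\Omega$ is dual to $\Lambda+[0,\frac1a)$.
\end{proof}

\section{Density zero}

We now construct a spectral union of intervals to which no periodicity theorem applies. The set and its pair measure are built together. At each step we add distant intervals, and we modify the measure by a variant of a Riesz product, without changing its Fourier transform on a large window. Constructions which fix a Fourier transform on growing windows have been used for non-periodic quasicrystals, see \cite{LO16}. The difficulty here is to make the new intervals exactly orthogonal while they capture a fixed proportion of what is missing for completeness.

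\begin{theorem}\label{thex}
Let $\Omega_0$ be a finite union of bounded open intervals with rational endpoints, and let $\epsilon(R)\to0$ as $R\to\infty$. One can add to $\Omega_0$ a sequence of open intervals, at distance at least $1$ from $\Omega_0$ and from each other, so that the resulting set $\Omega$ has the following properties.
\begin{enumerate}
\item $\Omega$ is spectral.
\item No pair measure of $\Omega$ is periodic.
\item $|\Omega|=\infty$, and $|\Omega\cap[0,R]|\ge\epsilon(R)R$ for arbitrarily large values of $R$.
\end{enumerate}
\end{theorem}

By Theorems \ref{thmain} and \ref{thtype}, this set has density zero and all its pair measures are singular continuous.

\begin{definition}
Let $q\in\bn$, and let $\kappa:\br\to\bc$ have finite support contained in $\frac1q\bz$. Let $\Omega$ be a finite union of bounded open intervals with endpoints in $\frac1q\bz$. The triple $(q,\kappa,\Omega)$ is {\it admissible} if
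$$\kappa(0)=1,\qquad w:=\sum_t\kappa(t)e_t\ge0,\qquad\kappa=0\mbox{ on }(\Omega-\Omega)\setminus\{0\}.$$
For compactly supported $f\in L^2(\br)$ we put
$$K_\kappa f(y)=\sum_t\kappa(t)f(y+t),\qquad D_{\kappa,\Omega}(f)=\int_\br K_\kappa f\,\cj f-\int_\Omega|K_\kappa f|^2.$$
\end{definition}

By Plancherel's theorem, for compactly supported $f,g\in L^2(\br)$,
\begin{equation}\label{eqform}
\int\hat f\,\cj{\hat g}\,w\,d\lambda=\int K_\kappa f\,\cj g.
\end{equation}
So, for an admissible triple, the Fourier transform embeds $L^2(\Omega)$ isometrically in $L^2(w\,d\lambda)$. The number $D_{\kappa,\Omega}(f)$ is the squared distance from $\hat f$ to the image.

\begin{lemma}\label{lemstep}
Let $(q,\kappa,\Omega)$ be admissible, with $\Omega\subset[-R,R]$ and $R\in\bn$. For every sufficiently large prime $p$ there is an admissible triple $(pq,\kappa',\Omega')$ with the following properties.
\begin{enumerate}
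\item $\Omega'$ is obtained from $\Omega$ by adding intervals at distance at least $1$ from $[-R,R]$ and from each other.
\item $\kappa'=\kappa$ on $[-2R,2R]$, and $p$ divides the reduced denominator of every point of $\supp\kappa'\setminus\supp\kappa$.
\item $D_{\kappa',\Omega'}(f)\le\frac{11}{12}D_{\kappa,\Omega}(f)$ for all $f\in L^2[-R,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=1/q$, $\Gamma=h\bz$ and $v_x=e_{-x}$. Give the trigonometric polynomials the inner product $\ip{g}{g'}=\M[g\,\cj{g'}\,w]$, so that $\ip{v_x}{v_y}=\kappa(x-y)$. Let $A=\{a\in\Gamma:a+(0,h)\subset\Omega\}$. The $v_a$, $a\in A$, are orthonormal. Complete them by $g_1,\dots,g_m$ to an orthonormal basis of the span of $\{v_x:x\in\Gamma\cap[-R,R)\}$.

For $f\in L^2[-R,R]$ and $u\in(0,h)$ put $f_u=\sum_{x\in\Gamma}f(x+u)v_x$. Then $\int K_\kappa f\,\cj f=\int_0^h\|f_u\|^2\,du$ and $K_\kappa f(a+u)=\ip{f_u}{v_a}$. Hence
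\begin{equation}\label{eqdef}
D_{\kappa,\Omega}(f)=\int_0^h\sum_{i=1}^m|\ip{f_u}{g_i}|^2\,du.
\end{equation}
If $m=0$ we keep $\kappa$ and $\Omega$. Assume that $m\ge1$.

{\it Step 1. Weights on a torus.} On $\bt^N$, with its Haar probability measure, let $X=|z_1+\dots+z_N|^2/N$. Expanding the powers shows that $\int X^k\to k!$ as $N\to\infty$. The trigonometric polynomial $W_0=(3-X)^2/\int(3-X)^2$ is a probability density, and
$$\int XW_0\to\frac{9-12+6}{9-6+2}=\frac35.$$
By symmetry, $\int z_jW_0=0$, and $\int z_j\cj{z_k}W_0$ has the same real value $c$ for all $j\ne k$. Since $\int XW_0=1+(N-1)c$, we have $Nc\to-\frac25$. We fix $N$ so large that $c=-s^2$, where $s>0$, $Ns^2\ge\frac13$, and $2s\|g_i\|_\infty\le1$ for all $i$.

For $1\le i\le m$ define
$$W_i(\lambda,z)=\frac12W_0(z)+\frac12\prod_{j=1}^N\Bigl(1+sg_i(\lambda)\cj{z_j}+s\cj{g_i(\lambda)}z_j\Bigr).$$
This function is non-negative, and has degree at most $2$ in each $z_j$. For $j\ne k$,
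\begin{equation}\label{eqmom}
\int W_i\,dz=1,\qquad\int z_jW_i\,dz=\frac s2g_i,\qquad\int z_j\cj{z_k}W_i\,dz=\frac{s^2}2(|g_i|^2-1).
\end{equation}
Use a separate set of variables $(z_{ij})_{j\le N}$ for each $i$, and expand
$$P(\lambda,z):=w(\lambda)\prod_{i=1}^mW_i(\lambda,(z_{ij})_j)=\sum_{\nu\in\{-2,\dots,2\}^{mN}}P_\nu(\lambda)z^\nu.$$
The $P_\nu$ are trigonometric polynomials with frequencies in $\Gamma\cap[-C,C]$ for some $C$, and $P_0=w$.

{\it Step 2. The new triple.} Let $p>\max(q,7^{mN+1})$ be prime. Choose an integer $L>p(C+2R)$ which is not divisible by $p$. Let $T=(T_{ij})$ list the numbers $7^lL/p$, $1\le l\le mN$. If $\nu\in\{-3,\dots,3\}^{mN}$ is non-zero, then $0<|\sum_l\nu_l7^l|<p$. Therefore
\begin{equation}\label{eqlac}
|\nu\cdot T|>C+2R,\quad\mbox{and $p$ divides the reduced denominator of }\nu\cdot T.
\end{equation}
Let $w'\ge0$ be obtained from $P$ by the substitution $z_{ij}=v_{T_{ij}}(\lambda)$, and let $\kappa'(t)=\M[w'v_t]$ be its coefficients. Put
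$$\Omega'=\Omega\cup\bigcup_{i,j}(T_{ij},T_{ij}+h).$$
Property (1) and the assertion about denominators in (2) follow from \eqref{eqlac}.

Let $|x|\le2R$ and $\nu\in\{-1,0,1\}^{mN}$. By \eqref{eqlac}, only the term $P_{-\nu}z^{-\nu}$ contributes to $\kappa'(x+\nu\cdot T)$. So this number equals $\M[P_{-\nu}v_x]$. Using \eqref{eqmom}, we obtain $\kappa'(x)=\kappa(x)$, which completes (2), and
\begin{align}
\kappa'(x-T_{ij})&=\frac s2\ip{v_x}{g_i},\label{eqk1}\\
\kappa'(x+T_{ij}-T_{ik})&=\frac{s^2}2\,\M[(|g_i|^2-1)v_xw],\quad(j\ne k),\label{eqk2}\\
\kappa'(x+T_{ij}-T_{i'k})&=\frac{s^2}4\,\M[g_i\cj{g_{i'}}v_xw],\quad(i\ne i').\label{eqk3}
\end{align}
All three expressions vanish if $x\notin\Gamma$.

The difference of a point of $\Omega$ and a point of a new interval has the form $x-T_{ij}$ with $x\in A+(-h,h)$. Here \eqref{eqk1} vanishes, since $g_i\perp v_a$ for $a\in A$. Differences between two distinct new intervals have the form in \eqref{eqk2} or \eqref{eqk3}, with $|x|<h$. Only $x=0$ matters, and there the expressions vanish because the $g_i$ are orthonormal. Differences within $\Omega$, or within one new interval, are handled by $\kappa'=\kappa$ on $[-2R,2R]$. So the new triple is admissible.

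{\it Step 3. The gain.} Let $f\in L^2[-R,R]$. Then $K_{\kappa'}f=K_\kappa f$ on $[-R,R]$. By \eqref{eqk1},
$$K_{\kappa'}f(T_{ij}+u)=\frac s2\ip{f_u}{g_i},\quad(0<u<h).$$
With \eqref{eqdef}, this gives $D_{\kappa',\Omega'}(f)=(1-Ns^2/4)D_{\kappa,\Omega}(f)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}]
We define admissible triples $(q_n,\kappa_n,\Omega_n)$, $n\ge1$, with associated polynomials $w_n$. Let $\kappa_1=\chi_{\{0\}}$. Let $\Omega_1$ be the union of $\Omega_0$ and a distant interval of length $3$ with integer endpoints, and let $q_1$ be a common denominator of all the endpoints.

Given the $n$-th triple, put $h_n=1/q_n$. We first enlarge $\Omega_n$ in two ways, keeping $q_n$ and $\kappa_n$.
\begin{enumerate}
\item[(a)] For each $t\in h_n\bz\cap[2,n]$ with $\kappa_n(t)=0$, in turn, we add the set $y+\{0,t\}+(0,h_n)$. Here $y$ is a sufficiently large integer, chosen anew each time.
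\item[(b)] We add the intervals $y+jM+(0,h_n)$, $0\le j<J$, with sufficiently large integers $y$ and $M$. We then take $J$ so large that $Jh_n\ge n$ and $Jh_n\ge\epsilon(R)R$ for $R=y+JM$.
\end{enumerate}
Since $\kappa_n$ has finite support in $h_n\bz$, the triple remains admissible. We then apply Lemma \ref{lemstep}, with a radius $R_n\ge n$ and a prime $p_n$, to obtain the next triple. We take the sequences $(R_n)$ and $(p_n)$ strictly increasing.

Put $\Omega=\bigcup\Omega_n$ and $\kappa=\lim\kappa_n$. Property (3) follows from (b). We have $\kappa=\kappa_n$ on $[-2R_n,2R_n]$. So $\kappa$ has locally finite support, and it vanishes on $(\Omega-\Omega)\setminus\{0\}$.

{\it Proof of (1).} Choose $f\in C_c^\infty(\Omega_1)$ such that $\hat f$ has no zeros on $[0,1]$. By \eqref{eqform}, applied to $e_\xi f$, we have $\int|\hat f(\lambda-\xi)|^2w_n(\lambda)\,d\lambda=\|f\|_2^2$. Hence the integrals of $w_n$ over unit intervals are bounded uniformly in $n$ and in the interval. A subsequence of the measures $w_n\,d\lambda$ therefore converges, as tempered distributions, to a translation bounded positive measure $\mu$. By \eqref{eqform},
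\begin{equation}\label{eqlim}
\int\hat f\,\cj{\hat g}\,d\mu=\int K_\kappa f\,\cj g,\quad(f,g\in C_c^\infty(\br)).
\end{equation}
For $f,g\in C_c^\infty(\Omega)$ the right side is $\int f\cj g$. So the Fourier transform extends to an isometry $\F:L^2(\Omega)\to L^2(\mu)$. It agrees with $f\mapsto\hat f$ on $L^1(\Omega)\cap L^2(\Omega)$, by approximation in both norms.

Let $f\in C_c^\infty(\br)$. By \eqref{eqlim}, $\F^*\hat f$ is the restriction of $K_\kappa f$ to $\Omega$. If $\supp f\subset[-R_n,R_n]$, then $K_\kappa f=K_{\kappa_n}f$ on $[-R_n,R_n]$, and this interval contains $\Omega_n$. So the squared distance from $\hat f$ to the range of $\F$ is
$$\int K_\kappa f\,\cj f-\int_\Omega|K_\kappa f|^2\le D_{\kappa_n,\Omega_n}(f).$$
The enlargements (a) and (b) do not increase $D$. By Lemma \ref{lemstep}(3), the right side tends to zero. Thus $\hat f$ lies in the range of $\F$. These functions are dense in the Schwartz space, and hence in $L^2(\mu)$. So $\F$ is unitary.

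{\it Proof of (2).} We claim that every $t\notin\supp\kappa$ belongs to $\Omega-\Omega$. Both sets are symmetric, and $\Omega-\Omega\supset(-3,3)$, so we may assume that $t\ge3$. The function $\kappa$ vanishes near $t$. So for large $n$ there is a point $t'\in h_n\bz\cap[2,n]$ with $|t-t'|<h_n$ and $\kappa_n(t')=0$. By (a), $t\in\Omega-\Omega$.

Suppose that $\mu'$ is a pair measure for $\Omega$ with period $b>0$. Let $\sum_kc_ke_{k/b}$ be its Fourier series. For $f,g\in C_c^\infty(\Omega)$,
$$\int f\cj g=\int\hat f\,\cj{\hat g}\,d\mu'=\sum_kc_k\int f\Bigl(x+\frac kb\Bigr)\cj{g(x)}\,dx.$$
Take for $f$ and $g$ non-negative bumps at two distinct points of $\Omega$. This shows that $c_k=0$ whenever $0\ne k/b\in\Omega-\Omega$. By the claim, $c_k\ne0$ only if $k/b\in\supp\kappa$.

The group $\bq\cap\frac1b\bz$ is cyclic, so its elements have bounded denominators. On the other hand, $\supp\kappa\subset\bq$, and the points of $\supp\kappa\setminus\supp\kappa_n$ have denominators at least $p_n$. Hence only finitely many $c_k$ are non-zero, and $\mu'$ has a continuous density. By Theorem \ref{thtype}, this density takes at most two values, so it is constant. Then the Fourier transform maps $L^2(\Omega)$ onto $L^2(\br)$. This is impossible, since $\br\setminus\Omega$ has positive measure.
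\end{proof}

\begin{thebibliography}{HLL13}

\bibitem[Bha20]{Bha20} S. Bhattacharya, {\it Periodicity and decidability of tilings of $\bz^2$}, Amer. J. Math. 142 (2020), 255--266.

\bibitem[BM11]{BM11} D. Bose and S. Madan, {\it Spectrum is periodic for $n$-intervals}, J. Funct. Anal. 260 (2011), 308--325.

\bibitem[CDa]{CDa} P. Chakraborty and D. E. Dutkay, {\it Commuting self-adjoint extensions of the partial differential operators on disconnected sets}, arXiv:2506.23720.

\bibitem[CDb]{CDb} P. Chakraborty and D. E. Dutkay, {\it Some Plancherel identities for unbounded subsets of $\br$ in duality}, arXiv:2510.23754.

\bibitem[CDc]{CDc} P. Chakraborty and D. E. Dutkay, {\it Plancherel identities for unbounded subsets of $\br^d$}, arXiv:2606.27008.

\bibitem[DJ15]{DJ15} D. E. Dutkay and P. E. T. Jorgensen, {\it Unitary groups and spectral sets}, J. Funct. Anal. 268 (2015), 2102--2141; arXiv:1205.4351.

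\bibitem[Fek23]{Fek23} M. Fekete, {\it \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 17 (1923), 228--249.

\bibitem[FS26]{FS26} X.-Y. Fu and Z.-J. Song, {\it Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line}, arXiv:2607.19858.

\bibitem[Fug74]{Fug74} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem[GT21]{GT21} R. Greenfeld and T. Tao, {\it The structure of translational tilings in $\bz^d$}, Discrete Anal. (2021), Paper No. 16.

\bibitem[Hel55]{Hel55} H. Helson, {\it On a theorem of Szeg\H o}, Proc. Amer. Math. Soc. 6 (1955), 235--242.

\bibitem[HLL13]{HLL13} X.-G. He, C.-K. Lai and K.-S. Lau, {\it Exponential spectra in $L^2(\mu)$}, Appl. Comput. Harmon. Anal. 34 (2013), 327--338.

\bibitem[IK13]{IK13} A. Iosevich and M. N. Kolountzakis, {\it Periodicity of the spectrum in dimension one}, Anal. PDE 6 (2013), 819--827.

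\bibitem[JP99]{JP99} P. E. T. Jorgensen and S. Pedersen, {\it Spectral pairs in Cartesian coordinates}, J. Fourier Anal. Appl. 5 (1999), 285--302.

\bibitem[KS20]{KS20} J. Kari and M. Szabados, {\it An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. 271 (2020), 104481.

\bibitem[LO16]{LO16} N. Lev and A. Olevskii, {\it Quasicrystals with discrete support and spectrum}, Rev. Mat. Iberoam. 32 (2016), 1341--1352.

\bibitem[Ped87]{Ped87} S. Pedersen, {\it Spectral theory of commuting self-adjoint partial differential operators}, J. Funct. Anal. 73 (1987), 122--134.

\bibitem[Rud91]{Rud91} W. Rudin, {\it Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem[Tij95]{Tij95} R. Tijdeman, {\it Decomposition of the integers as a direct sum of two subsets}, in Number Theory (Paris, 1992--1993), Cambridge Univ. Press, 1995, 261--276.

\end{thebibliography}

\end{document}
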